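# A short proof that the degrees of ceers interpret true arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews, Schweber and Sorbi proved that $(\mathbb N,+,\cdot)$ is interpretable without parameters in the degrees of ceers, of dark ceers and of light ceers, and in the quotients of these three structures modulo finite ceers. We give a short, self-contained proof that treats the cases together. Its one construction is a variant of Post's simple set construction and has no injury. The main new step is that a single formula defines, in each quotient, every finite binary relation on non-universal degrees. Arithmetic is then obtained by counting predecessors.

## 1. Introduction

A *ceer* is a computably enumerable (c.e.) equivalence relation on $\omega$. A *reduction* $X\to Y$ is a computable function $f$ with $u\,X\,v\iff f(u)\,Y\,f(v)$. We write $X\le Y$ if one exists, and $X\equiv Y$ if $X\le Y\le X$. Let $\mathrm{Id}$ be equality on $\omega$, let $\mathrm{Id}_k$ be equality on $k$ points, and let $\oplus$ denote disjoint union.

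A ceer $X$ is *finite* if it has finitely many classes, *light* if $\mathrm{Id}\le X$, and *dark* if it is neither. It is *universal* if every ceer reduces to it. Write $X\le_{\mathcal I}Y$ if $X\le Y\oplus \mathrm{Id}_k$ for some $k$.

The degrees under $\le$ of all ceers, of the dark ceers and of the light ceers form the posets $\mathbf{Ceers}$, $\mathbf{Dark}$ and $\mathbf{Light}$. The degrees under $\le_{\mathcal I}$, called $\mathcal I$-degrees, form the quotients $\mathbf{Ceers}_{/\mathcal I}$, $\mathbf{Dark}_{/\mathcal I}$ and $\mathbf{Light}_{/\mathcal I}$.

**Theorem A** (Andrews, Schweber and Sorbi [3]). *Each of these six posets interprets $(\mathbb N,+,\cdot)$ without parameters. The first-order theory of each is $1$-equivalent to true arithmetic.*

### Previous work

Undecidability of the theory of $\mathbf{Ceers}$ was proved in [2]. The only proof of Theorem A that I know is the one in [3]. It proceeds as follows.

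1. It analyses the two kinds of minimal dark $\mathcal I$-degree and the covers of pairs of them.
2. It codes computable graphs on minimal degrees by a finite-injury construction.
3. It interprets models of Robinson arithmetic in these graphs, and finds their common standard part using coded comparison maps.
4. It gives a second, different coding of comparison maps for the light degrees.

That proof also imports from Andrews and Sorbi [4] the priority constructions of dark minimal ceers and of strong minimal covers, and the definability of darkness and of $\le_{\mathcal I}$. The graph coding was later adapted to arbitrary equivalence relations in [1].

### What is new

We prove Theorem A in full without any of steps 1–4 and without assuming any result about ceers. The main tool is the following coding theorem, which appears to be new. The codings in [3] apply only to minimal degrees or, in the light case, to degrees minimal over $\mathrm{Id}$.

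**Theorem B.** *There is a formula $\theta(a,b;p,q_1,q_2,q_3)$ in the language $\{\le\}$ with the following property. In each of the three quotients, every finite binary relation on non-universal degrees is defined by $\theta$ for some values of $p,q_1,q_2,q_3$.*

The number $n$ will be represented by the $\mathcal I$-degrees with exactly $n$ strict predecessors. The same formulas work in all three quotients. All the ceers we need come from the injury-free construction in Lemma 1.

### Credit for ideas

Lemma 1 combines Post's bookkeeping [8] with the minimality requirements of [4, Theorem 3.3]. Corollary 2 goes back to Ershov [6]. The existence of covers as in Lemma 3 and the definability of $\le_{\mathcal I}$ are due to Andrews and Sorbi [4], who also use the device of avoiding a lower cone by copying a universal ceer. We give short proofs of these facts. For initial segment results related to Lemma 4, see [5].

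Covers are used as markers in [3, §7]. Recognising finiteness by comparison maps is a standard method [3, 7]. Theorem B is a finite analogue of Slaman–Woodin coding [9].

## 2. Conventions

We allow the domain of a ceer to be any nonempty c.e. set of numbers or pairs. Reductions are then partial computable functions defined on that domain. This adds no degrees, since pulling back along a computable enumeration of the domain gives an equivalent ceer on $\omega$.

We write $kX$ for the sum of $k$ copies of $X$. Empty summands, such as $\mathrm{Id}_0$, are allowed and ignored. The operation $\oplus$ is monotone for both $\le$ and $\le_{\mathcal I}$. We use three elementary facts.

**(F1)** *If a reduction $X\to Y$ misses at least $k$ classes of $Y$, then $X\oplus\mathrm{Id}_k\le Y$. If it misses exactly $k$, then $X\oplus \mathrm{Id}_k\equiv Y$.*

Send the $k$ new points to missed classes. A reduction that meets every class can be inverted by searching. In particular, a ceer with $k$ classes is equivalent to $\mathrm{Id}_k$, and a ceer below $\mathrm{Id}$ is finite or equivalent to $\mathrm{Id}$.

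**(F2)** *If $X\le Y_1\oplus\dots\oplus Y_n$, then $X\equiv X_1\oplus\dots\oplus X_n$ for some, possibly empty, $X_i\le Y_i$.*

Restrict $X$ to the preimages of the summands.

**(F3)** *$Y\oplus Z$ is light if and only if $Y$ or $Z$ is light.*

An infinite c.e. set of pairwise inequivalent points has infinitely many points in one of the summands.

Fix a universal ceer $U$ on $\omega$, for instance the sum of an effective list of all ceers.

Throughout, $\mathcal K$ is one of the three classes: all ceers, the dark ceers, or the light ceers. By (F3), $\mathcal K$ is closed under $\oplus$ and under $\equiv_{\mathcal I}$. Let $P$ be the poset of $\mathcal I$-degrees of members of $\mathcal K$, and put $P_{<x}=\{z\in P: z<x\}$.

## 3. The construction

**Lemma 1.** *Let $R_0,R_1,\dots$ be a uniformly c.e. sequence of ceers. Place a copy of $R_x$ on the set $\{x\}\times\operatorname{dom}R_x$, called column $x$. There are a ceer $E$ on the union of the columns and an infinite set $L\subseteq\omega$ containing $0$ such that the following hold, where*
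$$S_n=\bigoplus_{x\in L,\ x\le n}R_x .$$

- **(a)** *For each $n$, the inclusion of columns is a reduction $S_n\to E$.*
- **(b)** *If a reduction $X\to E$ misses a class, then $X\le S_n$ for some $n$. Hence every $X\le E$ satisfies $X\equiv E$ or $X\le S_n$ for some $n$.*
- **(c)** *Every reduction $E\to Y\oplus Z$ has its range in one summand. Hence $E\le_{\mathcal I}Y$ implies $E\le Y$.*
- **(d)** *If $R_0$ is light, then $E$ is light. If no $R_x$ is light, then $E$ is dark.*

*Proof.* Let $R=\bigoplus_xR_x$. Effectively list all pairs $(V_i,z_i)$ with $V_i$ a c.e. subset of $\operatorname{dom}R$ and $z_i\in\operatorname{dom}R$.

At stage $\langle i,s\rangle$, if $i$ has not yet acted, run the enumeration of $V_i$ for $s$ steps. Look for a point in a column $x$ such that

- column $x$ has not been killed,
- $x>2i$, and
- $x$ exceeds the column number of $z_i$.

If such a point appears, then $i$ *acts*: it *kills* one such column $x$ and *attaches* it to $z_i$.

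Let $E$ be the equivalence relation generated by $R$ and all pairs $(a,z)$ such that the column of $a$ is attached to $z$. This is a ceer. Let $L$ be the set of columns that are never killed, and call these *live*. A column numbered at most $2m$ can be killed only by some $i<m$, and each $i$ acts at most once. So $L$ is infinite and contains $0$. Moreover:

$$\text{A c.e. set that meets infinitely many live columns meets every $E$-class.}\tag{$*$}$$

Indeed, given such a set $V\subseteq\operatorname{dom}R$ and a point $z$, take $i$ with $(V_i,z_i)=(V,z)$. Then $i$ eventually acts, and so makes a point of $V$ equivalent to $z$.

(a) Define a map $\pi$, not necessarily computable, by recursion on the column number. Put $\pi(a)=a$ if the column of $a$ is live, and $\pi(a)=\pi(z)$ if that column is attached to $z$. Then $\pi(a)$ lies in a live column and is $E$-equivalent to $a$.

The equivalence relation "$\pi(a)\,R\,\pi(b)$" contains all the generators of $E$, so it contains $E$. Hence $E$ agrees with $R$ on the union of the live columns. This proves (a), and shows that $E$ has infinitely many classes.

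(b) Suppose $f\colon X\to E$ misses a class. The union $W$ of the classes met by $f$ is c.e. By $(*)$, the live columns that $W$ meets are bounded by some $n$. So each $f(u)$ is $E$-equivalent to a point of the c.e. set $\operatorname{dom}S_n$, for example to $\pi(f(u))$. Send $u$ to the first such point found. By (a), this reduces $X$ to $S_n$. The second assertion follows from (F1).

(c) The preimages of the two summands are c.e. unions of $E$-classes, and they cover the domain. One of them meets infinitely many live columns, so by $(*)$ it is the whole domain. The second assertion follows because $E\not\le\mathrm{Id}_k$.

(d) The first assertion holds because $R_0\le E$. For the second, suppose $f$ reduces $\mathrm{Id}$ to $E$. Then $u\mapsto f(u+1)$ is a reduction that misses a class. By (b) some $S_n$ is light, and by (F3) some $R_x$ is light. ∎

We apply the lemma in three ways.

**Corollary 2.** *A sum of two non-universal ceers is non-universal.*

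*Proof.* Apply Lemma 1 with every $R_x=U$, so that $E$ is universal. If $Y\oplus Z$ is universal, then $E\le Y$ or $E\le Z$ by (c). ∎

Finite ceers are not universal. So the greatest $\mathcal I$-degree consists exactly of the universal ceers.

**Lemma 3 (covers).** *Suppose $A\in\mathcal K$, $A\le Q$, and $Q$ is non-universal. There is a non-universal $C\in\mathcal K$ such that $A\le C$, $C\not\le_{\mathcal I}Q$, and every $X\le C$ satisfies $X\equiv C$ or $X\le_{\mathcal I}A$.*

*Proof.* We put $A$ in column $0$. In each other column we put a finite piece of $U$ large enough to defeat the first few candidate reductions to $Q$.

Let $(\varphi_e)$ list the binary partial computable functions. Let $U_s$ and $Q_s$ be the finite sets of pairs enumerated into $U$ and $Q$ by stage $s$. For $x\ge1$, let $D_x$ be the set of all $m$ such that the following holds for some $e\le x$ and some $s\ge m$: for all $u,v<m$, the values $\varphi_e(x,u)$ and $\varphi_e(x,v)$ converge within $s$ steps, and
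$$u\ U_s\ v\iff \varphi_e(x,u)\ Q_s\ \varphi_e(x,v).\tag{1}$$
The sets $D_x$ are uniformly c.e. initial segments of $\omega$, and they contain $0$.

Each $D_x$ is finite. Otherwise a single $e\le x$ would work for infinitely many $m$. For each pair $u,v$, equivalence (1) would then hold at arbitrarily late stages. So $u\mapsto\varphi_e(x,u)$ would reduce $U$ to $Q$, which is impossible.

Apply Lemma 1 with $R_0=A$ and, for $x\ge1$, with $R_x$ the restriction of $U$ to $D_x$. Call the result $C$. Then $A\le C$ by (a), and $C\in\mathcal K$ by (d). Each $S_n$ is $\mathcal I$-equivalent to $A$, so (b) gives the assertion about ceers $X\le C$.

Suppose $\varphi_e$ reduces $C$ to $Q$. Take $x\in L$ with $x>e$, and write $D_x=\{0,\dots,m-1\}$. For $u,v<m$, (a) gives
$$u\ U\ v\iff (x,u)\ C\ (x,v)\iff\varphi_e(x,u)\ Q\ \varphi_e(x,v).$$
So for large $s$, (1) holds for all $u,v<m$. This puts $m$ in $D_x$, a contradiction. Thus $C\not\le Q$, and $C\not\le_{\mathcal I}Q$ by (c).

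Finally, if $C$ were universal, then $C\oplus\mathrm{Id}_1\le C$, so some reduction $C\to C$ would miss a class. By (b) we would get $C\le_{\mathcal I}A\le Q$, which is false. ∎

**Lemma 4 (a chain).** *There is $w\in P$ such that $P_{<w}$ is a chain of order type $\omega$.*

*Proof.* Apply Lemma 1 with every $R_x=\mathrm{Id}_1$, and call the result $M$. By (d), $M$ is dark. By (b), if $X$ is not finite, then any reduction $X\to M$ meets every class, and so gives $X\equiv M$.

Let $B=\mathrm{Id}$ if $\mathcal K$ is the class of light ceers, and $B=\mathrm{Id}_1$ otherwise. Put $B_k=B\oplus kM$, so that $B_k\in\mathcal K$ for $k\ge1$. Apply Lemma 1 with $R_0=B$ and $R_x=M$ for $x\ge1$. The result $E$ lies in $\mathcal K$ by (d), and the ceers $S_n$ run through $B_0,B_1,\dots$. Let $w$ be the $\mathcal I$-degree of $E$.

Suppose $B_{k+1}\le_{\mathcal I}B_k$. Then there is a reduction $(k+1)M\to\mathrm{Id}\oplus kM$. By (c), each of the $k+1$ copies of $M$ lands in a single summand. That summand is not $\mathrm{Id}$, because $M$ is dark. So it is a copy of $M$, and all its classes are met. Distinct copies must therefore land in distinct copies, which is impossible. Hence
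$$B_0<_{\mathcal I}B_1<_{\mathcal I}B_2<_{\mathcal I}\dots<_{\mathcal I}E.$$

Conversely, let $X\in\mathcal K$ with $X<_{\mathcal I}E$. By (F2) and (b), $X\le_{\mathcal I}B_k$ for some $k$. By (F2) again, $X\equiv B'\oplus jM\oplus\mathrm{Id}_l$ for some $j,l\ge0$ and some, possibly empty, $B'\le B$. In the light case (F3) forces $B'\equiv\mathrm{Id}$. In the other cases $B'$ has at most one class. Either way, $X\equiv_{\mathcal I}B_j$. ∎

## 4. Coding finite relations

For $p,q\in P$ define
$$[p]_q=\{x\le q:\ x\text{ is the greatest element of }P_{<y}\text{ for some }y\le p\text{ with }y\not\le q\}.$$
The relation $x\in[p]_q$ is first-order in $x,p,q$. To code a finite set, we give each member a cover that is not below $q$, and let $p$ be the sum of these covers.

**Lemma 5.** *Let $G$ be a finite set of non-universal elements of $P$. There is $q\in P$ such that every $F\subseteq G$ equals $[p]_q$ for some non-universal $p\in P$.*

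*Proof.* Enlarging $G$ if necessary, assume it is nonempty. Choose a ceer $A_a$ in each degree $a\in G$. Let $Q=\bigoplus_{a\in G}A_a$, with $\mathcal I$-degree $q$. By Corollary 2, $Q$ is non-universal. Let $C_a$ be given by Lemma 3 for $A_a$ and $Q$, and let $c_a$ be its $\mathcal I$-degree. Then $c_a\not\le q$ and $a<c_a$.

For nonempty $F\subseteq G$, (F2) and Lemma 3 give
$$Y\le_{\mathcal I}\bigoplus_{a\in F}C_a\quad\Longrightarrow\quad C_a\le Y\text{ for some }a\in F,\ \text{ or }\ Y\le_{\mathcal I}\bigoplus_{a\in F}A_a.\tag{2}$$
The case $F=\{a\}$ shows that $a$ is the greatest element of $P_{<c_a}$.

If $F=\emptyset$, take $p=q$. Otherwise let $p$ be the $\mathcal I$-degree of $\bigoplus_{a\in F}C_a$, which is non-universal by Corollary 2. Each $a\in F$ lies in $[p]_q$, with witness $y=c_a$.

Conversely, let $x\in[p]_q$ with witness $y$. Since $y\le p$ and $y\not\le q$, (2) gives $c_a\le y$ for some $a\in F$. If $c_a<y$, then $c_a\le x\le q$, which is false. So $y=c_a$, and therefore $x=a$. ∎

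**Proof of Theorem B.** We use Kuratowski pairs. Let $\theta(a,b;p,q_1,q_2,q_3)$ be
$$\exists t,u,v\ \big(\,t\in[p]_{q_3}\ \wedge\ [t]_{q_2}=\{u,v\}\ \wedge\ [u]_{q_1}=\{a\}\ \wedge\ [v]_{q_1}=\{a,b\}\,\big).$$
Given pairs $(a_i,b_i)$, $i<n$, of non-universal degrees, apply Lemma 5 three times to obtain, in turn:

- $q_1$ and non-universal $u_i,v_i$ with $[u_i]_{q_1}=\{a_i\}$ and $[v_i]_{q_1}=\{a_i,b_i\}$;
- $q_2$ and non-universal $t_i$ with $[t_i]_{q_2}=\{u_i,v_i\}$;
- $q_3$ and $p$ with $[p]_{q_3}=\{t_i:i<n\}$.

Each pair $(a_i,b_i)$ satisfies $\theta$. Conversely, if $(a,b)$ satisfies $\theta$, then $t=t_i$ for some $i$, so $\{u,v\}=\{u_i,v_i\}$. Hence $\{\{a\},\{a,b\}\}=\{\{a_i\},\{a_i,b_i\}\}$, and so $(a,b)=(a_i,b_i)$. ∎

## 5. Proof of Theorem A

### The three quotients

Call a binary relation on $P$ *coded* if $\theta$ defines it for some parameters. Quantifying over coded relations amounts to quantifying over four elements of $P$, so it is first-order. Every element of a set $P_{<x}$ is non-universal. By Theorem B, every finite relation between two such sets is coded.

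Call $w\in P$ a *limit* if $P_{<w}$ is nonempty and has no maximal element. Define, without parameters,
$$N=\{x\in P:\ \text{for every limit }w\text{ there are }z<w\text{ and a coded injection }P_{<x}\to P_{<z}\}.$$

We claim that $x\in N$ if and only if $P_{<x}$ is finite.

Suppose $|P_{<x}|=n$ and $w$ is a limit. Choose $z_0<\dots<z_n<w$. There is an injection $P_{<x}\to P_{<z_n}$, and it is coded because it is finite. So $x\in N$.

Conversely, suppose $x\in N$, and take the limit $w$ of Lemma 4. Then $P_{<x}$ injects into $P_{<z}$ for some $z<w$, and this set is finite. This proves the claim.

For $x\in N$ put $\nu(x)=|P_{<x}|$. By Lemma 4, $\nu$ maps $N$ onto $\mathbb N$. For $x,y,z\in N$ we have:

- $\nu(x)=\nu(y)$ if and only if there is a coded bijection $P_{<x}\to P_{<y}$.
- $\nu(x)+\nu(y)=\nu(z)$ if and only if there are coded injections $P_{<x}\to P_{<z}$ and $P_{<y}\to P_{<z}$ whose ranges are disjoint and cover $P_{<z}$.
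- $\nu(x)\cdot\nu(y)=\nu(z)$ if and only if there are coded functions $f\colon P_{<z}\to P_{<x}$ and $g\colon P_{<z}\to P_{<y}$ such that, for all $a<x$ and $b<y$, exactly one $t<z$ has $f(t)=a$ and $g(t)=b$.

The conditions on the right are first-order and have no parameters. So they interpret $(\mathbb N,+,\cdot)$ in $P$, with domain $N$.

### The other three posets

It suffices to define $\le_{\mathcal I}$ from $\le$ within $\mathcal K$. This interprets $P$ without parameters in the poset of $\le$-degrees of $\mathcal K$, and the two interpretations can then be composed.

**Lemma 6.** *Let $X,A\in\mathcal K$. Then $X\le_{\mathcal I}A$ if and only if $X\le C$ and $X\le C'$ for all $\le$-incomparable $C,C'\in\mathcal K$ with $A\le C$ and $A\le C'$.*

*Proof.* By (F1), a ceer above $A$ either is equivalent to a member of the chain $(A\oplus\mathrm{Id}_k)_{k\ge0}$ or lies above the whole chain. A ceer of the first kind is therefore comparable with every ceer above $A$. So incomparable $C,C'\ge A$ are both of the second kind, and both bound every $X\le_{\mathcal I}A$.

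The converse is trivial if $A$ is universal. Otherwise, apply Lemma 3 to $A$ twice: with $Q=A$ to get $C$, and then with $Q=C$ to get $C'$. We have $C'\not\le C$. Also $C\not\le C'$, since $C\not\equiv C'$ and $C\not\le_{\mathcal I}A$. So $X\le C$ and $X\le C'$ by hypothesis. Since $C\not\le C'$, we have $X\not\equiv C$. Hence $X\le_{\mathcal I}A$. ∎

### The theories

The interpretations give many-one reductions of true arithmetic to each of the six theories.

In the other direction, let $E_e$ be the equivalence relation on $\omega$ generated by the $e$th c.e. set of pairs. The conditions "$E_i\le E_j$", "$E_i\le_{\mathcal I}E_j$", "$E_i$ is light" and "$E_i$ is dark" are arithmetical by their definitions. So each of the six theories many-one reduces to true arithmetic.

Each of these reductions becomes injective if we conjoin to the translation of a sentence a tautology that records the sentence's Gödel number. Hence each of the six theories is $1$-equivalent to true arithmetic, and so computably isomorphic to it by Myhill's isomorphism theorem. This completes the proof of Theorem A. ∎
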